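\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{exa}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\ot}{\otimes}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qedd}{\hfill$\Box$\medskip}

\title{A short proof of the Abo--Ottaviani--Peterson theorem\\ on tensor powers of $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Abo, Ottaviani and Peterson showed that, for $k\ge 3$, the $s$-secant variety of the Segre variety $(\PP^n)^k$ has the expected dimension outside an explicit range of $n$ consecutive values of $s$. Their argument depends on Lickteig's theorem for three factors and on computer calculations. We prove the same statement by elementary linear algebra, using neither. Three factors are handled by explicit configurations on a square board. An averaging argument then carries the induction to any number of factors. The proof is valid in every characteristic.
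\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a vector space of dimension $m=n+1\ge 2$ and let $X_k=(\PP^n)^k\subset\PP(V^{\ot k})$ be the Segre variety of decomposable tensors. Its {\it $s$-secant variety} $\sigma_s(X_k)$ is the closure of the set of points that lie in the span of $s$ points of $X_k$. Put $d_k=nk+1$. Counting parameters gives
$$\dim\sigma_s(X_k)\le\min\{sd_k,\,m^k\}-1,$$
and the right side is the {\it expected dimension}. Extending the ground field does not change these dimensions, so we take it to be algebraically closed. Its characteristic is arbitrary.

Our purpose is to reprove the main theorem of Abo, Ottaviani and Peterson \cite[Theorem 5.2]{AOP}. It is stated in its original form as Theorem \ref{main}, and it amounts to the following: {\it if $k\ge3$ and $n+1$ divides $s$, then $\sigma_s(X_k)$ has the expected dimension.} In Section 2 we translate this into linear algebra and split one of the factors. In Section 3 we treat three factors. In Section 4 we pass from $k$ to $k+1$ factors. No result on the dimension of a secant variety is assumed.

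The case $k=3$ goes back to the work of Strassen \cite{S} and Lickteig \cite{L} on the rank of a general tensor, and the case $n=1$ to Catalisano, Geramita and Gimigliano \cite{CGG2}. The proof in \cite{AOP} is an induction on $k$. It starts from Lickteig's theorem that $(\PP^n)^3$ is non-defective for $n\neq2$ and from the non-defectivity of $(\PP^2)^4$, and it refers eight pairs $(n,k)$ to a computer. We keep the outline of that induction, whose step was later isolated in \cite[Proposition 4.1]{ABGO}, and dispense with all of these inputs. There is also a short general argument of Blomenhofer and Casarotti \cite{BC}. It applies when $s$ is at distance at least $d_k$ from $m^k/d_k$, so it does not yield the theorem.

Two observations account for the simplification. The first is that the induction needs less than Lickteig's theorem, and the part it needs can be seen directly (Proposition \ref{three}). The second is that the inductive step does not always require independent tangent spaces. A lower bound on their span, obtained by averaging, is enough (Lemma \ref{bridge}).

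\section{Tangent spaces, fibers and splitting}

The affine tangent space to a Segre variety at a nonzero tensor $p=v_1\ot\dots\ot v_k\in V_1\ot\dots\ot V_k$ is
$$T_p=\sum_{i=1}^k v_1\ot\dots\ot v_{i-1}\ot V_i\ot v_{i+1}\ot\dots\ot v_k .$$
For $X_k$ it has dimension $d_k$. Let $f_k(s)$ be the largest dimension of a sum $T_{p_1}+\dots+T_{p_s}$ in $V^{\ot k}$. By semicontinuity it is attained at general points. Such a sum is the image of the differential of the map that adds $s$ decomposable tensors. Hence $\dim\sigma_s(X_k)\ge f_k(s)-1$, which is the easy half of Terracini's lemma. We shall prove, for every $k\ge3$, the statement
$$P(k):\qquad f_k(mq)=\min\{mq\,d_k,\ m^k\}\quad\hbox{for all integers } q\ge0 .$$
The inequality $\le$ is automatic.

We single out the last factor and let its dimension vary.

\begin{defn}
Let $C$ be a vector space of dimension $r$. Let $y\in V^{\ot(k-1)}$ be a nonzero decomposable tensor and let $0\ne c\in C$.
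\begin{itemize}
\item The {\bf fiber} over $y$ is $y\ot C$. It has dimension $r$ and lies in the tangent space $T_{y\ot c}=T_y\ot c+y\ot C$, which has dimension $r+n(k-1)$.
\item For $0\le t\le s$, a {\bf configuration of type $(t,s)$} is a list of $t$ tangent spaces and $s-t$ fibers in $V^{\ot(k-1)}\ot C$.
\item A configuration is {\bf independent} if the sum of its members is direct, and {\bf spanning} if this sum is the whole space.
\end{itemize}
\end{defn}

Independence is preserved when we delete a member or shrink a tangent space to its fiber. Spanning is preserved when we add a member or enlarge a fiber to a tangent space.

\begin{lemma}\label{split}
Let $V=C_1\oplus\dots\oplus C_l$ and $s=t_1+\dots+t_l$. Suppose that, for each $u$, some configuration of type $(t_u,s)$ in $V^{\ot(k-1)}\ot C_u$ spans a space of dimension $g_u$. Then $f_k(s)\ge g_1+\dots+g_l$.
\end{lemma}

\pf Partition $\{1,\dots,s\}$ into sets $I_u$ of size $t_u$. Take general decomposable tensors $y_1,\dots,y_s$, and general vectors $c_j\in C_u$ for $j\in I_u$. Since $y_j\ot V=\bigoplus_u y_j\ot C_u$, we have
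\begin{equation}\label{sum}
\sum_{j=1}^s\left(T_{y_j}\ot c_j+y_j\ot V\right)=\bigoplus_{u=1}^l\Big(\sum_{j\in I_u}T_{y_j}\ot c_j+\sum_{j=1}^s y_j\ot C_u\Big).
\end{equation}
The $u$-th summand is the span of a general configuration of type $(t_u,s)$, so its dimension is at least $g_u$.\qedd

\begin{remark}\rm
This is the splitting method of \cite[Chapter 20]{BCS}, which was extended to $k$ factors in the Subabundance and Superabundance Theorems \cite[Theorems 3.4 and 3.5]{AOP}. Those theorems allow factors of unequal dimension and extra fibers in every direction, and identity (\ref{sum}) proves them as well. An extra fiber in the direction being split contributes one fiber to each summand. A fiber in another direction lies in the $u$-th summand once its last vector is chosen in $C_u$.
\end{remark}

\section{Non-defectivity for three copies of $\PP^n$}

In this section $k=3$, and we split the last factor into pieces $C$ of dimension $r=2$ or $3$. Fix a basis $e_1,\dots,e_m$ of $V$. We view $V\ot V\ot C$ as an $m\times m$ board whose cell $(i,j)$ is $e_i\ot e_j\ot C$, and we build configurations one member at a time. The cell $(i,j)$ {\it holds} $c$ if $e_i\ot e_j\ot c$ is in the span obtained so far. It is {\it full} if it holds all of $C$. There are two moves.

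\begin{itemize}
\item[(A)] The tangent space at $e_i\ot e_i\ot c$ is spanned by the cell $(i,i)$ and a copy of $c$ in each other cell of row $i$ and column $i$.
\item[(B)] Consider the four cells where two rows $i,i'$ meet two columns $j,j'$. Suppose that $r$ of them hold hyperplanes $H_1,\dots,H_r$ of $C$ with zero intersection, and that the others are full. Then adding the fiber over $(e_i+e_{i'})\ot(e_j+e_{j'})$ fills all four cells.
\end{itemize}
Move (B) is valid because the map $C\to C/H_1\oplus\dots\oplus C/H_r$ is injective, and therefore surjective.

\begin{lemma}\label{pencil}
Let $\dim C=2$, $2\le t\le m$ and $s\ge t$. There is a configuration of type $(t,s)$ that is independent if $s+nt\le m^2$ and spanning if $s+nt\ge m^2$.
\end{lemma}

\pf Choose pairwise independent vectors $c_1,\dots,c_t\in C$ and take the tangent spaces at $e_i\ot e_i\ot c_i$. By (A), the cells $(i,j)$ with $i,j\le t$ are full. Fill each cell $(i,j)$ with $i,j>t$ by the fiber over $e_i\ot e_j$.

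Now let $i\le t<j$, and let $i'$ be the cyclic successor of $i$ in $\{1,\dots,t\}$. The cells $(i,i')$ and $(j,j)$ are full, while $(i,j)$ holds $c_i$ and $(j,i')$ holds $c_{i'}$. By (B), one fiber fills the last two. These pairs of cells exhaust the rest of the board.

We have used $(m-t)^2+t(m-t)=m(m-t)$ fibers, so we have a spanning configuration of type $(t,m^2-nt)$. It is also independent, since the dimensions of its members add up to $2mt+2m(m-t)=2m^2$. For other values of $s$, delete or add fibers.\qedd

\begin{lemma}\label{net}
Let $\dim C=3$, let $m\ge3$ be odd and let $q=\lfloor m/3\rfloor+1$.
\begin{itemize}
\item[(i)] If $m\le s\le m^2/3$, there is an independent configuration of type $(m,s)$.
\item[(ii)] There is a spanning configuration of type $(3q,mq)$.
\end{itemize}
\end{lemma}

\pf Choose $c_0,\dots,c_m\in C$, any three of them independent. Start with the tangent spaces at $e_i\ot e_i\ot c_i$ for $1\le i\le m$. Their span consists of the diagonal cells and the plane $\langle c_i,c_j\rangle$ in each other cell $(i,j)$. It has dimension $m(3+2n)$, so these tangent spaces are independent.

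Fix $w\le m$ and work in the first $w$ rows and columns, reading indices modulo $w$ in $\{1,\dots,w\}$. Let $D_h$ be the set of the $w$ cells $(i,i+h)$. We claim:
\begin{itemize}
\item[$(*)$] If $3\le h\le w-1$ and $D_{h-3}$ is full, then $w$ fibers suffice to fill $D_{h-2}$, $D_{h-1}$ and $D_h$.
\end{itemize}
For each $i$, put $j=i+h$ and consider the rows $i,i+2$ and the columns $j-1,j$. The cell $(i+2,j-1)\in D_{h-3}$ is full. The other three cells
$$(i+2,j)\in D_{h-2},\qquad (i,j-1)\in D_{h-1},\qquad (i,j)\in D_h$$
hold the planes $\langle c_{i+2},c_j\rangle$, $\langle c_i,c_{j-1}\rangle$ and $\langle c_i,c_j\rangle$. As $i,j-1,j$ are distinct, the last two planes meet in $\langle c_i\rangle$. As $i,i+2,j$ are distinct, the first plane does not contain $c_i$. So (B) applies, and letting $i$ vary proves $(*)$.

\medskip
Proof of (i): Take $w=m$ and apply $(*)$ to each positive multiple $h\le m-1$ of $3$, in increasing order. Each fiber fills three cells that held only a plane, so it raises the dimension by $3$ and the configuration stays independent. The number of fibers is
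$$m\left\lfloor\frac{m-1}3\right\rfloor\ \ge\ \frac{m(m-3)}3\ \ge\ s-m .$$
Keep $s-m$ of them.

\medskip
Proof of (ii): If $m=3$, apply (A) twice at each diagonal cell with general vectors. These six tangent spaces fill the board.

Let $m\ge5$. Add the tangent space at $e_m\ot e_m\ot c_0$, which fills the last row and the last column. Take $w=m-1$ and note that $m-5\le 3(q-2)\le m-3$. We may therefore apply $(*)$ to the first $q-2$ positive multiples of $3$, and then to $h=m-2$. This fills the board with $m+1\le 3q$ tangent spaces and a total of
$$(m+1)+(m-1)(q-1)=mq-q+2\le mq$$
members. Adding and enlarging fibers gives type $(3q,mq)$.\qedd

\begin{prop}\label{three}
Let $m\ge2$.
\begin{itemize}
\item[(i)] If $3s\le m^2$, then $f_3(s)=sd_3$.
\item[(ii)] If $3q>m$, then $f_3(mq)=m^3$.
\end{itemize}
In particular $P(3)$ holds.
\end{prop}

\pf Write $V$ as a direct sum of planes, together with one three-dimensional space if $m$ is odd. Let $r_u$ be the dimensions of the summands.

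\medskip
Proof of (i): We may take $s=\lfloor m^2/3\rfloor$. If $m=2$ there is a single point, so let $m\ge3$. Put $t=\lceil 2m/3\rceil$. Then $2\le t\le m\le s$ and
$$s+nt\le\frac{m^2+(m-1)(2m+2)}3<m^2 .$$
By Lemmas \ref{pencil} and \ref{net}(i), an independent configuration of type $(t_u,s)$ exists for every $t_u\le t$ if $r_u=2$, and for every $t_u\le m$ if $r_u=3$. In both cases the upper limit is at least $r_um/3$. These limits add up to at least $m^2/3\ge s$, so we can choose the $t_u$ with sum $s$. Lemma \ref{split} gives
$$f_3(s)\ge\sum_u(r_us+2nt_u)=s(m+2n)=sd_3 .$$

Proof of (ii): We may take $q=\lfloor m/3\rfloor+1$. Put $s=mq$ and $t_u=r_uq$. By Lemma \ref{split}, it suffices to find a spanning configuration of type $(t_u,s)$ for each summand. For $r_u=3$ this is Lemma \ref{net}(ii). Planes occur only if $m\ne3$, and then $2\le 2q\le m$. Lemma \ref{pencil} applies to them because
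$$s+2nq=q(3m-2)\ge\frac{(m+1)(3m-2)}3\ge m^2 .$$

Finally, every multiple $mq$ of $m$ falls under (i) or (ii), which gives $P(3)$.\qedd

\begin{remark}\rm
The statement of Proposition \ref{three} is known: for $m\neq3$ it is a weak form of Lickteig's theorem. For even $m$, part (ii) is also a case of \cite[Theorem 3.3]{L}. The appendix of \cite{BM} gives an account of these results, including the sizes that need separate treatment in the sharp theorem. The idea of reducing to tensors with two or three slices goes back to Strassen \cite{S}. Reading tangent spaces at coordinate points as rooks on a board comes from \cite{CGG1}. What we contribute here is the short explicit derivation from (A) and (B).
\end{remark}

\section{Induction on the number of factors}

One more lemma is needed for the inductive step.

\begin{lemma}\label{bridge}
Let $k\ge3$ and assume $P(k)$. There is an integer $a\ge0$ such that
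$$f_k(a)=ad_k\qquad\hbox{and}\qquad f_k(a+1)+n(a+1)\ge m^k .$$
\end{lemma}

\pf Let $k=3$ and take $a=\lfloor m^2/3\rfloor$. The equality is Proposition \ref{three}(i). If $m=2$, the inequality follows from $f_3(2)=8$. Otherwise it suffices to check that $a(d_3+n)=a(4m-3)\ge m^3$. For $m=3$ both sides are $27$. For $m\ge4$, use $a\ge(m^2-1)/3$ and
$$(m^2-1)(4m-3)-3m^3=m(m+1)(m-4)+3>0 .$$

Now let $k\ge4$. Write $m^{k-1}=Qd_k+\rho$ with $0\le\rho\le nk$, and take $a=mQ$. By $P(k)$, the sum of $a$ general tangent spaces is direct and has codimension $m\rho$. Also by $P(k)$, a further $m$ general tangent spaces span the quotient. One of these must have an image of dimension at least $\rho$, so
$$f_k(a+1)\ge ad_k+\rho=m^k-n\rho .$$
It remains to show that $\rho\le a+1$. For $(n,k)=(1,4)$ we have $a=2$ and $\rho=3$. In all other cases
$$m^k\ge n^2k(k+1).$$
Indeed, this reads $32\ge30$ for $(n,k)=(1,5)$, and it follows from $(n+1)^2\ge 9n/2$ for $k=4$ and $n\ge2$. It persists as $k$ grows, because $(k+2)/k\le m$. But $\rho\ge a+2$ would force $a\le nk-2$, and hence
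$$m^k=ad_k+m\rho\le(nk-2)(nk+1)+(n+1)nk=n^2k(k+1)-2 ,$$
a contradiction.\qedd

\begin{thm}[Abo--Ottaviani--Peterson]\label{main}
Let $n\ge1$ and $k\ge3$. Put $s_k=\left\lfloor\frac{(n+1)^k}{nk+1}\right\rfloor$, and let $\delta_k\in\{0,\dots,n\}$ be the remainder of $s_k$ modulo $n+1$. Then $\sigma_s((\PP^n)^k)$
\begin{itemize}
\item[(i)] has the expected dimension for $s\le s_k-\delta_k$;
\item[(ii)] is the whole of $\PP(V^{\ot k})$ for $s\ge s_k-\delta_k+n+1$.
\end{itemize}
\end{thm}

\pf The number $s_k-\delta_k$ is the largest multiple of $m$ not exceeding $m^k/d_k$. Thus $P(k)$ implies that $s_k-\delta_k$ general tangent spaces are independent and that $s_k-\delta_k+m$ of them span. This gives (i) and (ii).

We know $P(3)$. Assume $P(k)$ and let $q\ge0$. Split the last factor of $V^{\ot(k+1)}$ into $m$ lines. For a line, a configuration of type $(q,mq)$ consists of $q$ tangent spaces to $X_k$ and $nq$ lines spanned by decomposable tensors in $V^{\ot k}$. Decomposable tensors span $V^{\ot k}$, so each of these lines can be chosen to raise the dimension by one until the space is filled. By Lemma \ref{split},
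$$f_{k+1}(mq)\ge m\cdot\min\{f_k(q)+nq,\ m^k\}.$$
Take $a$ from Lemma \ref{bridge}. If $q\le a$, then $f_k(q)+nq=qd_{k+1}$. If $q>a$, then $f_k(q)+nq\ge m^k$. In both cases $f_{k+1}(mq)\ge\min\{mq\,d_{k+1},\,m^{k+1}\}$, which proves $P(k+1)$.\qedd

\begin{exa}\rm
We follow the proof for $(\PP^4)^4$, one of the cases checked by computer in \cite{AOP}. Here $m=5=2+3$. To place $8$ points on $(\PP^4)^3$, use type $(3,8)$ for the plane and type $(5,8)$ for the three-dimensional summand. The second configuration is shown below. A star marks a tangent space, and equal digits mark the cells filled by one fiber.
$$\begin{array}{|c|c|c|c|c|}\hline
\ast& &1&1& \\ \hline
 &\ast& &2&2\\ \hline
3& &\ast&1&3\\ \hline
 & & &\ast&2\\ \hline
3& & & &\ast\\ \hline
\end{array}$$
Thus $f_3(8)=104$ and $f_3(7)=91$. From $91+28=119$ we get $f_4(35)=5\cdot119=35\cdot17$, as expected. From $104+32\ge125$ we get $\sigma_{40}((\PP^4)^4)=\PP^{624}$.
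\end{exa}

\section{Closing remarks}

Like the original, our proof leaves undecided the $n$ values of $s$ strictly between $s_k-\delta_k$ and $s_k-\delta_k+n+1$. Some restriction is necessary, since the defective varieties $\sigma_4((\PP^2)^3)$ and $\sigma_3((\PP^1)^4)$ lie in this range. Abo, Ottaviani and Peterson ask whether any other power $(\PP^n)^k$ with $k\ge3$ is defective \cite[Question 6.4]{AOP}. None is when $k=3$ \cite{L} or when $n=1$ \cite{CGG3}. We do not know the answer in general.

\end{document}
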